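\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\boldsymbol{1}}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\UD}{\mathrm{UD}}
\newcommand{\XOS}{\mathrm{XOS}}
\newcommand{\SA}{\mathrm{SA}}
\newcommand{\eps}{\varepsilon}

\title{Posted Prices versus an Omniscient Adversary: Bounding the Loss in Welfare}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A seller posts one price for each of $m$ items. Buyers with independent random valuations then arrive one at a time and purchase their favourite remaining bundles. Feldman, Gravin and Lucier (SODA 2015) showed that for XOS buyers suitable prices secure half of the optimal expected welfare. They asked whether a constant fraction can still be secured if the order of arrival is chosen by an adversary who has seen all valuations. We show that it cannot, and we determine the worst-case loss up to a constant factor. It is $\Theta(\log m)$ for XOS buyers and for subadditive buyers, and it is $\Theta(\log^* m)$ for unit-demand buyers. The upper bound for unit-demand buyers rests on the minimum-norm argument by which Hof, Kern, Kurz, Pashkovich and Paulusma bounded the critical threshold value of simple games.
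\end{abstract}

\section{Introduction}\label{sec_intro}

A simple way to sell a collection of goods is to put a price on each of them and let the customers serve themselves. The seller then has no control over who comes first, and an early customer may walk away with an item that a later one values far more. We study how much welfare is lost in this way when the order of the customers is as bad as possible.

Let $M$ be a set of $m$ \emph{items}. A \emph{valuation} is a monotone function $v:2^M\to\R_+$ with $v(\varnothing)=0$; we write $v(j)$ for $v(\{j\})$. It is \emph{unit-demand} if $v(S)=\max_{j\in S}v(j)$ for all nonempty $S$. It is \emph{XOS} if it is the maximum of finitely many nonnegative additive functions, and \emph{subadditive} if $v(S\cup T)\le v(S)+v(T)$ for all $S,T$. Each of these classes is contained in the next.

A \emph{market} consists of finitely many \emph{buyers}, whose valuations $v_i$ are drawn independently from distributions known to the seller. To avoid questions of measurability we take these distributions to have finite support. The \emph{welfare} of an allocation of disjoint bundles $S_i$ is $\sum_i v_i(S_i)$. Let $\opt(v)$ be the largest welfare for the profile $v=(v_i)$, and let $\OPT=\E[\opt(v)]$, which we assume to be positive.

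The seller posts a \emph{price vector} $p\in\R_+^M$, which is the same for all buyers and never changes. The buyers arrive one by one, and buyer $i$ purchases a set $S$ of remaining items that maximizes his \emph{utility} $v_i(S)-p(S)$. If there are several such sets, a \emph{tie-breaking rule} selects one as a function of $v_i$, $p$ and the set of remaining items. The resulting welfare is the revenue plus the sum of the utilities.

An \emph{omniscient adversary} chooses the order after seeing both $p$ and $v$. Against him, the prices $p$ achieve
\[
\ALG(p)=\E\Big[\min_{\sigma}\ \text{welfare of the sale with profile $v$, prices $p$ and order $\sigma$}\Big],
\]
and the \emph{loss} of the market is
\[
\alpha=\inf_{p\ge 0}\ \frac{\OPT}{\ALG(p)}\,.
\]
Let $\alpha_{\UD}(m)$, $\alpha_{\XOS}(m)$ and $\alpha_{\SA}(m)$ be the supremum of $\alpha$ over all tie-breaking rules and all markets with $m$ items and unit-demand, XOS or subadditive buyers, respectively. Drawing the prices at random cannot lower $\alpha$, as the adversary sees the outcome.

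For a single item, omniscience does no harm. This is the classical prophet inequality~\cite{SC84}, with the price used in~\cite{KW12}.

\begin{example}
Let $m=1$ and $p=\OPT/2$. Let $q$ be the probability that some buyer values the item at more than $p$. In every order, the expected revenue is at least $qp$. With probability at least $1-q$, independently of $v_i$, no buyer other than $i$ values the item at more than $p$. Suppose that no value equals $p$. Then buyer $i$ has utility $\max(v_i-p,0)$ in this event, whatever the order. These numbers add up to at least $\OPT-p=p$ in expectation. Hence $\ALG(p)\ge qp+(1-q)p=\OPT/2$.
\end{example}

Feldman, Gravin and Lucier~\cite{FGL15} extended the factor $2$ to any number of items and XOS buyers. Their adversary may choose each new buyer on the basis of everything that has happened so far, but he does not know the valuations of the buyers still to come. The proof uses this: the set of items that a buyer finds is independent of his own valuation. They left the following question open \cite[Section~5]{FGL15}.

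\begin{question}[\cite{FGL15}]\label{question}
Do posted prices still give a constant approximation if the adversary sees all valuations before he chooses the order? In our notation, is $\alpha_{\XOS}(m)$ bounded?
\end{question}

\subsubsection*{Our Results.}
In Section~\ref{sec_answer} we answer Question~\ref{question} in the negative, already for unit-demand buyers. We prove that $\alpha_{\UD}(m)=\Omega(\log^* m)$, where $\log^* m$ is the number of times that $\log_2$ must be applied to $m$ to reach a value of at most $1$. In this construction ties are broken by a fixed numbering of the items.

In Section~\ref{sec_upper} we show that this bound is tight: $\alpha_{\UD}(m)=O(\log^* m)$. The difficulty is to control exponentially many orders at once. Hof et al.~\cite{HKKPP} met a similar difficulty when they bounded the weight of all losing coalitions of a simple game with $n$ players. They took the point $p^\star$ of minimum norm in a polyhedron and used that it is optimal for the linear objective that it defines. This bounds the weight of every losing coalition by $\ip{p^\star}{\1-p^\star}\le n/4$. We apply the same idea to the sets of items that the adversary can get sold. It yields one small set that almost contains all of them (Lemma~\ref{lem_norm}).

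In Section~\ref{sec_xos} we return to the class considered in~\cite{FGL15} and prove that both $\alpha_{\XOS}(m)$ and $\alpha_{\SA}(m)$ are $\Theta(\log m)$. The lower bound holds for every tie-breaking rule, and the upper bound is attained with the same price on all items. Both of our lower bounds are direct constructions.

\medskip
\noindent
{\bf Related Work.}
We are not aware of an earlier super-constant lower bound for Question~\ref{question}. The results closest to it concern weaker adversaries. For subadditive buyers in an order that is fixed in advance, D\"utting, Kesselheim and Lucier~\cite{DKL20} obtained the factor $O(\log\log m)$ with item prices. By Theorem~\ref{thm_xos}, this too fails against an omniscient adversary. Correa and Cristi~\cite{CC23} obtained a constant factor with an online rule that does not use item prices, and Cristi and Zhang~\cite{CZ26} showed that no online rule attains the factor $2$ for subadditive buyers. For unit-demand buyers, static prices can lose a factor $3/2$ even if the valuations are known~\cite{CEFF16}. With random valuations they can lose a factor $2$ however many copies of each item there are~\cite{Hu26}. Omniscient adversaries also appear, under the name \emph{almighty}, in the theory of online contention resolution~\cite{FSZ16}.

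Once prices are fixed, a sale to unit-demand buyers is a serial dictatorship. Asinowski, Keszegh and Miltzow~\cite{AKM16} proved that the number of objects that $n$ agents can obtain in at least one order is $O(n\log n)$, and that this is tight. Lemma~\ref{lem_harmonic} is a fractional version of their upper bound. Lemma~\ref{lem_force} exploits the same phenomenon as their lower bound, but it has to work for all prices, and prices change the preferences.

\section{The Answer to the Question}\label{sec_answer}

In this section a buyer takes at most one item, and among items of equal utility he takes the one with the smallest number. We say that a sequence of distinct buyers \emph{forces} an item $j$ if $j$ has been sold after these buyers have arrived in this order, whichever items were sold before. We first show that buyers of small total value can force almost any given item.

Let $H\ge4$ be a power of two, and put
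\[
d=H^4,\qquad \lambda=H^2,\qquad n=2^{d^2},\qquad q=d/n .
\]
With a \emph{block} $B$ of $n$ items we associate $\lambda/q$ unit-demand buyers, called its \emph{blockers}. Each blocker puts each item of $B$ on his \emph{list} independently with probability $q$. He values the items on his list at $2H$ and all other items at $0$. The blockers of $B$ together contribute at most $2H\lambda/q=2n/H$ to the welfare.

\begin{lemma}\label{lem_force}
Let $p$ be a price vector and let $j\in B$ satisfy $p_j\le H$. With probability at least $1-3/d$, some sequence of blockers of $B$ forces $j$.
\end{lemma}

\begin{proof}
Order $B$ by increasing price, with ties broken by number, and denote this order by $\prec$. Let $k\preceq j$ be on the list of a blocker. If he finds $k$ unsold and all items $k'\prec k$ on his list sold, then he buys $k$.

We grow a random tree whose nodes are labelled alternately by items and by blockers, starting from a root labelled $j$. To expand a node labelled by an item $k$, we toss a coin of bias $q$ for each blocker and create a child for each success. To expand a node labelled by a blocker, whose parent is labelled $k$, we do the same for each item $k'\prec k$. The first toss for a given pair of a blocker and an item is the actual indicator that the item is on his list. Later tosses for the same pair use fresh coins. Thus all tosses are independent, and the tree is finite.

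Call an item node \emph{good} if it has a child all of whose children are good. We claim that a node labelled $k$ fails to be good with probability at most $1/(2d)$. By induction along $\prec$, a child of this node has only good children with probability at least $1-nq/(2d)=1/2$. So the node fails with probability at most $(1-q/2)^{\lambda/q}\le e^{-\lambda/2}\le 1/(2d)$.

Next we bound the probability that a label is repeated. If $a_t$ is the expected number of item nodes in a tree rooted at the $t$-th item of $B$, then $a_t=1+\lambda q(a_1+\dots+a_{t-1})$. Hence $a_t=(1+\lambda q)^{t-1}\le e^{\lambda d}$. By Markov's inequality, the tree has more than $S=d(1+\lambda)e^{\lambda d}$ nodes with probability at most $1/d$. As long as there are at most $S$ nodes, an expansion repeats a label with probability at most $qS$. So the probability that the tree has at most $S$ nodes and a repeated label is at most $qS^2$. This is at most $1/d$, because $\ln(d^2S^2)\le 3d^{3/2}\le d^2\ln 2$.

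With probability at least $1-3/d$, therefore, the root is good and no label is repeated. Assume this. A successful toss for a pair that had been tossed before would repeat a label. So every edge of the tree joins a blocker to an item on his list. Conversely, let $r$ be a blocker whose parent is $k$, and let $k'\prec k$ be on his list. The first toss for $(r,k')$ was successful. It was not made at a node labelled $k'$, since then $r$ would occur twice. Hence $k'$ is a child of $r$.

By induction, every good item $k$ is now forced by a sequence of blockers from its subtree. Indeed, take a child $r$ of $k$ that has only good children, concatenate their sequences, and append $r$. \qed
\end{proof}

\begin{theorem}\label{thm_lower}
It holds that $\alpha_{\UD}(m)=\Omega(\log^* m)$.
\end{theorem}

\begin{proof}
Let $H_1=4$. Given $H_c$, let $d_c$ and $n_c$ be the parameters defined above for $H=H_c$, and put $H_{c+1}=n_c^2$. Fix $L\ge2$ and let $m=n_{L-1}$. Since $n_{c+1}\le 2^{2^{n_c}}$, we have $L=\Omega(\log^* m)$. Other values of $m$ are reached by adding worthless items.

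For each $c<L$, partition $M$ into blocks of size $n_c$ and introduce their blockers, with $H=H_c$. All blockers together contribute at most $\sum_c 2m/H_c\le m$. In addition, each item $j$ has an \emph{owner}, who values only $j$. His value $X_j$ equals $H_c$ with probability $1/H_c$ for each $c=1,\dots,L$, and it is $0$ otherwise. Giving each item to its owner shows that $\OPT\ge Lm$.

Fix $p$. The adversary goes through all $c<L$ and all blocks of size $n_c$. If such a block contains exactly one item $j$ with $X_j=H_{c+1}$, and some sequence of its blockers forces $j$, then he sends this sequence. Afterwards he sends all other buyers.

Consider the owner of $j$. Values $X_j<p_j$ contribute nothing to the welfare. The smallest value $H_c\ge p_j$ contributes at most $1$ in expectation. For any larger value $H_{c+1}$ we have $p_j\le H_c$. Given $X_j=H_{c+1}$, the owner then finds $j$ unsold with probability at most $n_c/H_{c+1}+3/d_c$, by Lemma~\ref{lem_force}. These probabilities add up to less than $1$. Hence $\ALG(p)\le 3m$, and $\alpha\ge L/3$. \qed
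\end{proof}

\section{A Matching Upper Bound}\label{sec_upper}

In the proof of Theorem~\ref{thm_lower}, consecutive values $H_c$ are exponentially far apart. We now show that the adversary needs such gaps. We first treat serial dictatorships without values, and then bring in the prices.

Let $N$ be a set of $n$ items. Consider finitely many \emph{agents}, each with a strictly ordered list of some of the items. Let $\nu$ be the size of a largest matching of agents to items on their lists. A \emph{run} is a finite sequence of steps of two kinds. Either an agent who has not yet moved takes the first remaining item on his list, or an arbitrary remaining item is \emph{discarded}. For a run, we denote the set of taken items by $T$ and the set of discarded items by $D$. Fix an integer $b\ge0$ and put $\delta=2^{-b}$.

\begin{lemma}\label{lem_harmonic}
For a random run, let $x_j=\Pr[j\in T]$ and $y_j=\Pr[j\in D]$. Then
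\[
\sum_{j\in N}\frac{x_j}{x_j+y_j+\delta}\le (b+2)\,\nu .
\]
\end{lemma}

\begin{proof}
Consider an agent with list $j_1,\dots,j_\ell$. Let $A_t$ be the probability that he takes one of $j_t,\dots,j_\ell$, with $A_{\ell+1}=0$. In that event $j_t\in T\cup D$, so $A_t\le x_{j_t}+y_{j_t}$. His share of the sum is therefore
\[
\sum_{t}\frac{A_t-A_{t+1}}{x_{j_t}+y_{j_t}+\delta}\le\sum_t\frac{A_t-A_{t+1}}{A_t+\delta}\le\int_0^1\frac{du}{u+\delta}\le b+2 .
\]
By K\H{o}nig's theorem, some set of $\nu$ agents and items meets every pair of an agent and an item on his list. An item in this set contributes at most $1$ to the sum. All other items can be taken only by agents in this set. \qed
\end{proof}

The tool that we take from~\cite{HKKPP} is the following observation. There it is credited to work of Abdi, Cornu\'ejols and Lee on clutters; see~\cite{ACL19}.

\begin{remark}\label{rem_norm}
If $z^\star$ is the point of minimum Euclidean norm in a polyhedron $\Pi$, then $\ip{z^\star}{z}\ge\ip{z^\star}{z^\star}$ for all $z\in\Pi$. This holds because $\|z^\star+t(z-z^\star)\|^2$ has nonnegative derivative at $t=0$.
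\end{remark}

\begin{lemma}\label{lem_norm}
Let $0<\eps\le1$ and $K=\eps n+6(b+2)\nu/\eps$. There is a set $R\subseteq N$ with $|R|\le K$ such that every run with $|D|\le\delta n$ satisfies $|T\setminus R|\le\delta K$.
\end{lemma}

\begin{proof}
Let $X$ be the convex hull of the characteristic vectors $\chi_T$ of the runs with $|D|\le\delta n$, and let
\[
\Pi=\{z\in\R^N \mid z\ge\delta\1-x\ \text{ for some } x\in X\}.
\]
The point $z^\star$ of minimum norm in $\Pi$ has the form $z^\star_j=\max(\delta-x_j,0)$ for some $x\in X$. Write $x_j=\Pr[j\in T]$ for a random run with $|D|\le\delta n$, and let $y_j=\Pr[j\in D]$. Define
\[
R=\{j\mid x_j\ge\delta/2\},\qquad J=\{j\mid y_j>\delta/\eps\}.
\]
As $\sum_j y_j\le\delta n$, we have $|J|\le\eps n$. Each $j\in R\setminus J$ contributes at least $\eps/(3\eps+2)\ge\eps/5$ to the sum in Lemma~\ref{lem_harmonic}. Hence $|R|\le K$.

Now take any run with $|D|\le\delta n$. Then $\delta\1-\chi_T\in\Pi$, and Remark~\ref{rem_norm} gives
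\[
\frac{\delta}{2}\,|T\setminus R|\le\ip{z^\star}{\chi_T}\le\ip{z^\star}{\delta\1-z^\star}=\sum_{j:\,x_j<\delta}x_j(\delta-x_j).
\]
Every term on the right is at most $\delta^2/4$, and we use this for $j\in J$. For $j\notin J$ with $x_j<\delta$ we have $x_j+y_j+\delta\le3\delta/\eps$, so the term is at most $(3\delta^2/\eps)\,x_j/(x_j+y_j+\delta)$. By Lemma~\ref{lem_harmonic}, the right-hand side is at most $\delta^2(\eps n/4+3(b+2)\nu/\eps)\le\delta^2K/2$. \qed
\end{proof}

Now consider a market with unit-demand buyers. Fix an optimal matching of buyers to items for each profile. Let $X_j$ be the value of item $j$ to the buyer matched to it, or $0$ if there is none. Let $\pi_j$ be the smallest integer power of two that is at least $\E[X_j]+\OPT/m$. Then
\[
\sum_j\E[X_j]=\OPT,\qquad \sum_j\pi_j\le4\,\OPT .
\]
The next lemma shows that a single price vector takes care of an exponentially wide range of ratios $X_j/\pi_j$. We write $\E[X;\,\mathcal{A}]$ for the expectation of $X$ times the indicator of the event $\mathcal{A}$.

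\begin{lemma}\label{lem_window}
Let $P\ge32$ be a power of two and let $P'=2^{\lfloor P^{1/10}\rfloor-1}$. There is a price vector $p$ with
\[
\sum_j\E\big[X_j;\ 4P\pi_j\le X_j<4P'\pi_j\big]\le 2\,\ALG(p)+328\,P^{-1/10}\,\OPT .
\]
\end{lemma}

\begin{proof}
Choose $p_j\in[P\pi_j,2P\pi_j]$ so that, for every valuation $u$ that can occur, the numbers $u(j)-p_j$ are distinct and nonzero. Then there are no ties. For each profile, fix an order of minimum welfare.

For each buyer $i$, draw a fresh private copy of the valuations of all other buyers. His \emph{target} $j(i)$ is the item, if any, that he receives in the optimal matching for $v_i$ and this copy. The pairs $(v_i,j(i))$ are independent, and each is distributed as in the optimal matching. Call $i$ \emph{blocked} if his target is sold before he arrives.

Let $M_a=\{j\mid\pi_j=2^a\}$. For integers $a$ and $b$ with $\log_2(4P)\le b\le P^{1/10}$, call $i$ an \emph{$(a,b)$-candidate} if $j(i)\in M_a$ and $2^{a+b}\le v_i(j(i))<2^{a+b+1}$. The left-hand side in the lemma is the expected total value of all candidates for their targets. A candidate who is not blocked gets at least half of this value as utility. So it suffices to show that the expected total value of the blocked candidates is at most $328P^{-1/10}\OPT$.

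Fix $a$ and $b$, and consider only $(a,b)$-candidates. Put $n=|M_a|$, $\delta=2^{-b}$ and $\rho=P^{-1/5}\le1/2$. For $j\in M_a$, the expected number of candidates with target $j$ is at most $\Pr[X_j\ge2^b\pi_j]\le\delta$. Let $\beta$ be the expected number of blocked candidates. \emph{Mark} each candidate independently with probability $\rho$.

We define an auxiliary profile $w$. If $i$ is not marked, then $w_i=v_i$. If $i$ is marked, then $w_i$ is a fresh draw from the distribution of $v_i$ conditioned on $i$ not being marked. In both cases $w_i$ has this conditional distribution. So $w$ is independent of which buyers are marked and of the targets of the marked buyers.

A profile $u$ defines agents on $M_a$: agent $i$ lists the items with $u_i(j)>p_j$ by decreasing utility. Let $\nu_a(u)$ be the corresponding matching number. Let $R$ and $K$ be given by Lemma~\ref{lem_norm} for the profile $w$ and $\eps=\rho^2$, with $R$ chosen as a function of $w$ alone. We divide the marked blocked candidates $i$ into four groups, assigning each to the first group that applies.
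\begin{enumerate}[(i)]
\item \emph{The target $j(i)$ lies in $R$.} By the independence of $w$, the expected size of this group is at most $\sum_j\rho\delta\Pr[j\in R]\le\rho\delta\,\E[K]$.
\item \emph{Another marked candidate has the same target, or there are more than $\delta n$ other marked candidates.} Given the data of buyer $i$, each of these events has probability at most $\rho$, the second by Markov's inequality. The expected size of the group is at most $2\rho^2\delta n$.
\item \emph{The target $j(i)$ was bought by a marked candidate.} Given the valuations and targets, the buyer of $j(i)$ is fixed and different from $i$. The expected size of the group is at most $\rho^2\delta n$.
\item \emph{All others.} Suppose that this group is nonempty. Stop the sale just before the last marked candidate arrives, restrict it to $M_a$, and regard purchases by marked candidates as discards. This is a run for the agents defined by $w$, and $|D|\le\delta n$. The members of the group have distinct targets, which lie in $T\setminus R$. So there are at most $\delta K$ of them.
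\end{enumerate}
Adding up gives $\rho\beta\le2\delta\,\E[K]+3\rho^2\delta n$, that is,
\begin{equation}\label{eq_beta}
\beta\le\delta\big(5\rho\,|M_a|+12(b+2)\rho^{-3}\,\E[\nu_a(w)]\big).
\end{equation}

It remains to bound the matching numbers. A buyer $i$ is marked with probability at most $1/2$. So the probability that he is marked and $w_i$ equals a given valuation is at most the probability that $v_i$ equals this valuation. Hence the replaced valuations are distributed as a part of a profile with the law of $v$, and $\E[\nu_a(w)]\le2\,\E[\nu_a(v)]$. Moreover,
\[
\sum_a P\,2^a\nu_a(v)\le2\,\opt(v).
\]
To see this, take a largest matching for every $a$ and let each buyer keep only the item with the largest $a$. This gives a matching, and the value of that item to him is at least half of the sum of $P2^a$ over all his items.

We multiply~(\ref{eq_beta}) by $2^{a+b+1}$ and sum over $a$. For a fixed $b$, the expected total value of the blocked candidates is then at most
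\[
\big(40\rho+96(b+2)\rho^{-3}P^{-1}\big)\OPT\le328\,P^{-1/5}\,\OPT,
\]
where we used $b+2\le3P^{1/10}$. There are at most $P^{1/10}$ values of $b$. \qed
\end{proof}

Very large values are rare and can be treated as in the case of one item. We will use the following lemma again in Section~\ref{sec_xos}.

\begin{lemma}\label{lem_tail}
In a market with subadditive buyers, let every item have price $t=2\,\OPT$. Then $\ALG(t\1)\ge\frac12\sum_i\E\big[\max_S\,(v_i(S)-t|S|)\big]$.
\end{lemma}

\begin{proof}
A subadditive buyer who values every single item below $t$ buys nothing. By Markov's inequality for $\opt(v)$, all buyers are of this kind with probability at least $1/2$. So with probability at least $1/2$, independently of $v_i$, buyer $i$ finds all items unsold in every order. \qed
\end{proof}

\begin{theorem}\label{thm_upper}
It holds that $\alpha_{\UD}(m)=O(\log^* m)$, and hence $\alpha_{\UD}(m)=\Theta(\log^* m)$.
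\end{theorem}

\begin{proof}
Let $A=\sup_p\ALG(p)$. Let $P_1$ be a large constant power of two, and put $P_{t+1}=P_t'$ in the notation of Lemma~\ref{lem_window}. If $P_1$ is large enough, then the sequence increases, $\sum_t328P_t^{-1/10}\le1/4$, and $P_{t+2}\ge2^{P_t}$. So $P_\tau\ge m$ for some $\tau=O(\log^* m)$. We split $\OPT=\sum_j\E[X_j]$ according to the ratio $X_j/\pi_j$.

Ratios below $1/16$ contribute at most $\OPT/4$.

For the ratios in $[1/16,4P_1)$, use the prices $\pi_j/32$. If $X_j\ge\pi_j/16$, then either $j$ is sold, or the buyer matched to $j$ in the optimal matching gets utility at least $\pi_j/32$. This holds in every order, so these ratios contribute at most $128P_1A$.

By Lemma~\ref{lem_window}, the ratios in $[4P_1,4P_\tau)$ contribute at most $2\tau A+\OPT/4$.

Finally, if $X_j\ge4P_\tau\pi_j$, then $X_j\ge4\,\OPT$ and so $X_j\le2(X_j-2\,\OPT)$. By Lemma~\ref{lem_tail}, these ratios contribute at most $4A$.

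Altogether, $\OPT/2\le(128P_1+2\tau+4)A$. \qed
\end{proof}

\section{XOS and Subadditive Buyers}\label{sec_xos}

An XOS buyer may react to the removal of a few items by switching to an entirely different large bundle. This gives the adversary much more power.

\begin{theorem}\label{thm_xos}
Both $\alpha_{\XOS}(m)$ and $\alpha_{\SA}(m)$ are $\Theta(\log m)$. The lower bound holds for every tie-breaking rule.
\end{theorem}

As XOS valuations are subadditive, the theorem follows from Propositions~\ref{prop_upper} and~\ref{prop_lower} below. The first combines Lemma~\ref{lem_tail} with a known argument for uniform prices; see Dobzinski~\cite{Do07}.

\begin{proposition}\label{prop_upper}
It holds that $\alpha_{\SA}(m)\le4\lceil\log_2m\rceil+12$.
\end{proposition}

\begin{proof}
Let $A=\sup_t\ALG(t\1)$, and let $(O_i)$ be an optimal allocation for $v$. For $t>0$, let $S_i\subseteq O_i$ maximize $v_i(S)-t|S|$, and call the maximum $U_i(t)$. Then $U_i(t)-U_i(2t)\le t|S_i|$. Every $Y\subseteq S_i$ satisfies $v_i(Y)\ge v_i(S_i)-v_i(S_i\setminus Y)\ge t|Y|$.

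Put the price $t/2$ on all items, and let $T$ be the set sold in some order. Buyer $i$ could have bought $S_i\setminus T$, so his utility is at least $\frac t2|S_i\setminus T|$. The revenue is at least $\frac t2\sum_i|S_i\cap T|$. Hence $\sum_i\E[U_i(t)-U_i(2t)]\le2A$.

We add this up for $t=2^{1-k}\OPT$ with $k=1,\dots,\kappa$, where $\kappa=\lceil\log_2m\rceil+2$. For the smallest $t$ we have $\sum_i\E[U_i(t)]\ge\OPT-mt\ge\OPT/2$. By Lemma~\ref{lem_tail}, $\sum_i\E[U_i(2\,\OPT)]\le2A$. Thus $\OPT/2\le2(\kappa+1)A$. \qed
\end{proof}

For the lower bound we use buyers whom the adversary can steer. A \emph{keyed buyer} has a \emph{weight} $W$, a \emph{key size} $s$ and a finite set of \emph{options}. Each option $t$ comes with a fixed XOS valuation $f_t$, its \emph{payload}, and with a random \emph{key} $Z_t$. The key is the set of outcomes of $s$ independent uniform draws from $M$, and different keys are independent. The valuation of the buyer is
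\[
v(S)=\max_t\Big(\frac Ws\,|S\cap Z_t|+f_t(S\setminus Z_t)\Big),
\]
which is XOS. The \emph{surplus} of a key is the sum of $\max(W/s-p_j,0)$ over its remaining items $j$.

\begin{lemma}\label{lem_keyed}
Suppose that all payloads of a keyed buyer take values at most $B$, and that the surplus of $Z_t$ exceeds that of each of his other keys by more than $B$. Then he \emph{follows} option $t$: he buys all remaining items of $Z_t$ priced below $W/s$, and outside $Z_t$ he buys a set $Y$ of remaining items that maximizes $f_t(Y)-p(Y)$.
\end{lemma}

\begin{proof}
For a fixed option, the parts of the bundle inside and outside the key are optimized separately. The first gives the surplus of the key, and the second gives an amount between $0$ and $B$. So only option $t$ attains the maximum utility. \qed
\end{proof}

The keys are hidden from the seller, so all keys of a buyer have nearly the same surplus whatever the prices are. The adversary knows the keys, and he selects an option by having other buyers damage the keys of all other options. He does this in two stages, because the last stage must spend only a constant amount of value per unit of price.

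\begin{proposition}\label{prop_lower}
For every tie-breaking rule there are markets with $m$ items and XOS buyers in which $\alpha=\Omega(\log m)$.
\end{proposition}

\begin{proof}
Let $L$ be a large integer and put
\[
h=2^L,\qquad P=h^3,\qquad s=h^{11},\qquad \eps=h^{-5},\qquad m=h^{220}.
\]
Other values of $m$ are reached by adding worthless items. We fix three partitions of $M$ into parts of equal size: into $h^8$ \emph{classes} $M_i$, into $h^{65}$ \emph{cells}, and into \emph{strips} of $P$ items each.

\medskip\noindent\emph{The market.} There are five kinds of buyers. All keys have size $s$.
\begin{itemize}
\item The \emph{main buyer} is additive and values each item of $M_i$ at $X_i$. The $X_i$ are independent. Each equals $2^bh^2$ with probability $1/(2^bh^2)$ for $b=1,\dots,L$, and is $0$ otherwise. Call $M_i$ \emph{active} if $X_i>0$. Note that $X_i\le P$, that $\Pr[X_i>0]\le h^{-2}$, and that $\Pr[X_i\ge x]\le2/x$ for $x>0$.
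\item The \emph{collector} is additive and values each item at $1$.
\item Each strip has a \emph{thief}. He values one uniformly random item of the strip at $2P$, and nothing else.
\item There are $h^{31}$ \emph{pointers}. These are keyed buyers of weight $W_1=m/h^{31}$ whose options are the cells. The payload of a cell is additive, with value $2P$ on each item of the cell. So it is at most $2m/h^{62}$.
\item For each $g=0,\dots,L$ there are $2^{8-g}h^{10}$ \emph{executors of level $g$}. These are keyed buyers of weight $W_2=m/h^{10}$. Their options are the pairs $(i,a)$ of a class and an integer $0\le a\le3L$. With $B_g=W_2/2^{g+3}$, the payload of $(i,a)$ is $2^{a+1}\min(|S\cap M_i|,\,B_g/2^a)$. So it is at most $W_2/2^{g+2}$.
\end{itemize}
Giving everything to the main buyer shows that $\OPT\ge Lm$. The other four kinds contribute at most $m$, $2m$, $2m$ and $640m$ in any allocation. So it suffices to show that, for every $p$, the adversary can hold the expected value of the main buyer to $O(m)$. For later use, there are at most $h^{11}$ executors with at most $h^9$ options each, so their keys involve at most $h^{31}$ draws.

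The collector is sent first. The set $M'$ of items that he leaves depends only on $p$, and all of them cost at least $1$. From now on, no buyer takes an item that adds nothing to his value. Let $G=\{j\in M'\mid p_j\le P\}$ and $\gamma=|G|/m$. The main buyer can purchase only items of $G$. If $\gamma<1/h$, his expected value is at most $L\gamma m\le m$. So assume that $\gamma\ge1/h$, and choose $g\in\{0,\dots,L\}$ with $2^{-g}\le\gamma<2^{1-g}$. The aim of the adversary is to sell the set
\[
F=\bigcup_i\{j\in G\cap M_i\mid 2^gp_j\le X_i\}
\]
before the main buyer arrives.

\medskip\noindent\emph{The typical event.} Let $\Theta$ be the set of items of $G$ that are valued by a thief. Let $C$ be the union of the cells that meet a key of an executor, so that $|C|\le h^{-34}m$. For $k=1,2$ put $\varphi_k(j)=\max(1-p_js/W_k,0)$ on $M'$ and $\varphi_k(j)=0$ elsewhere, and let $\mu_k$ be the average of $\varphi_k$ over $M$. Since $W_k/s\ge2P$, we have $\varphi_k\ge1/2$ on $G$. Each of the following statements fails with probability $O(h^{-3})$.
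\begin{enumerate}[(E1)]
\item At most a fraction $2h^{-2}$ of the classes is active, and $|\Theta|\ge\gamma m/(2P)$.
\item $p(F)\le8m/4^g$.
\item All draws for all keys give distinct items, and the draws for the keys of the executors lie in distinct cells.
\item On each key of a pointer, the averages of $\varphi_1$ and of the indicators of $\Theta$ and $C$ are within $\eps$ of their averages over $M$. On each key of an executor, the same holds for $\varphi_2$ and for the indicators of $G$ and of the union of the active classes.
\end{enumerate}
Statement (E1) follows from Chebyshev's inequality. For (E2), we have $\E[p(F)]\le2|G|/2^g\le4m/4^g$. The classes contribute independent amounts of at most $m/h^5$ each, so Chebyshev's inequality bounds the failure probability by $4^g/(4h^5)$. For (E3), there are at most $2h^{107}$ draws in all, and at most $h^{31}$ for the executors; take a union bound over pairs. In (E4), each function is independent of the key concerned. By Hoeffding's inequality~\cite{Ho63}, an average of $s$ independent variables in $[0,1]$ is further than $\eps$ from its mean with probability at most $2e^{-2\eps^2s}=2e^{-2h}$, and there are at most $2h^{96}$ keys.

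The main buyer never gets more than $Pm$, so the failure of these statements contributes $O(m)$ to his expected value. From now on we assume (E1)--(E4).

\medskip\noindent\emph{The order.} Let $n_{i,a}$ be the number of items of $F\cap M_i$ with price in $(2^{a-1},2^a]$. Assign $\lceil2^an_{i,a}/B_g\rceil$ executors of level $g$ to the option $(i,a)$. There are enough of them, since by (E2) we need at most
\[
2p(F)/B_g+h^9\le2^{7-g}h^{10}+h^9\le2^{8-g}h^{10}.
\]
For an assigned keyed buyer, we call the key of his assigned option his \emph{own} key, and his other keys \emph{spare}. For each item of $G$ in a spare key of an executor, assign one pointer to the cell of this item. This needs at most $h^{31}$ pointers.

After the collector, the adversary sends the thieves whose items lie in $\Theta$ and in a spare key of a pointer. Then he sends the assigned pointers, then the assigned executors by increasing $a$, then the main buyer, and finally everybody else.

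\medskip\noindent\emph{The pointers follow their options.} Suppose that all earlier pointers have done so, and put $\theta=|\Theta|/m\ge1/(2h^4)$. Each spare key of the present pointer has lost all its items in $\Theta$. By (E4), its surplus is at most $W_1(\mu_1+\eps-(\theta-\eps)/2)$. By (E3), his own key has lost only items of $C$ since the collector left. So its surplus is at least $W_1(\mu_1-2\eps-h^{-34})$. The difference is at least
\[
W_1(\theta/2-4\eps)\ge W_1/(8h^4)>2m/h^{62},
\]
and Lemma~\ref{lem_keyed} applies. In particular, the pointer buys all remaining items of $G$ in his cell, and he buys nothing outside this cell and his own key.

\medskip\noindent\emph{The executors follow their options.} Again suppose that all earlier executors have done so. Each spare key of the present executor has lost all its items in $G$. So its surplus is at most $W_2(\mu_2+\eps-(\gamma-\eps)/2)$. By (E3), his own key was touched neither by thieves nor by pointers, and earlier executors can have taken from it only items of active classes. By (E1) and (E4), its surplus is at least $W_2(\mu_2-2\eps-2h^{-2})$. The difference is at least
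\[
W_2(\gamma/2-3h^{-2})>W_2\gamma/4\ge W_2/2^{g+2},
\]
so Lemma~\ref{lem_keyed} applies again.

\medskip\noindent\emph{All of $F$ is sold.} Suppose that an executor who follows $(i,a)$ leaves an item $j\in F\cap M_i$ with $p_j\le2^a$. This item is not in his own key. As he prefers neither to add $j$ nor to swap it in, he has bought $B_g/2^a$ items of $M_i$ that cost at most $p_j$. These items belong to $F$. By induction on $a$, the executors assigned to $(i,0),\dots,(i,a)$ therefore leave no item of $F\cap M_i$ with price at most $2^a$. Since $P=2^{3L}$, they leave no item of $F$.

The main buyer can thus purchase an item $j\in M_i$ only if $j\in G$ and $p_j\le X_i<2^gp_j$. At most $g$ of the possible values of $X_i$ lie in this range, and each contributes $1$ to the expectation. So his expected value on the typical event is at most $g|G|\le g2^{1-g}m\le m$. We conclude that $\ALG(p)=O(m)$ for all $p$, and $\alpha=\Omega(L)=\Omega(\log m)$. \qed
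\end{proof}

\section{Conclusions}\label{sec_conclusion}

We have answered the question of Feldman, Gravin and Lucier (Question~\ref{question}) in the negative. Against an omniscient adversary, static anonymous item prices lose a factor $\Theta(\log m)$ for XOS and subadditive buyers, and a factor $\Theta(\log^* m)$ for unit-demand buyers. Gross substitutes and submodular valuations lie between unit-demand and XOS, and for them our results leave a gap between $\log^* m$ and $\log m$. The proof of Theorem~\ref{thm_lower}, unlike that of Theorem~\ref{thm_xos}, uses that all buyers break ties in the same way. We do not know whether the loss for unit-demand buyers stays unbounded if the seller may choose the tie-breaking rule. Finally, our lower bounds do not cover prices that depend on the buyer or change during the sale.

\end{document}
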